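\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pimin}{\pi_\star}
\newcommand{\gps}{\gamma_{\mathsf{ps}}}
\newcommand{\gplug}{\widehat{\gamma}_{\mathsf{plug}}}
\newcommand{\gamp}{\widehat{\gamma}_{\mathsf{amp}}}
\newcommand{\trn}{^{\mathsf{T}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nrm}[1]{\left\|#1\right\|}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\kl}{kl}

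\title{A Short Proof of the Optimal Rate for Estimating\\ Relaxation Time in Non-reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{WK24} that $\tilde{\bigO}(1/(\gps\pimin))$ steps of one trajectory suffice to estimate the pseudo-spectral gap $\gps$ of a finite ergodic Markov chain within a constant factor. Here $\pimin$ is the smallest stationary probability. The proof compares an empirical Dirichlet form with the true one, and needs no blocking, no mixing coefficients and no reduction to a stationary start. It also shows that on $d$ states the plain plug-in estimator reaches relative error $\eps$, with confidence $1-\delta$, after
\[
\bigO\left(\frac{1}{\gps\pimin\eps^2}\log\frac{d}{\gps\delta}\right)
\]
steps. This improves the earlier bound for small $\eps$ by a factor $\gps^{-2}$, and is optimal up to the logarithm.
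\end{abstract}

\tableofcontents

\section{Introduction}

Consider a trajectory $X_1,\dots,X_m$ of an unknown ergodic Markov chain on $d$ states, with transition matrix $P$, smallest stationary probability $\pimin$ and an arbitrary initial distribution. Without reversibility, the role of the relaxation time is played by the inverse of the pseudo-spectral gap $\gps$ of \citet{Paulin15}, recalled in \eqref{eq:gap}. The main theorem of \citet[Theorem~2.2]{WK24} states that a certain amplified estimator $\gamp$ satisfies $\abs{\gamp-\gps}\le 5\gps$ with probability at least $1-\delta$ as soon as
\begin{equation}\label{eq:WK}
m\ge \frac{c}{\gps\pimin}\,\log^2\frac{1}{\pimin}\,\log\frac{\log 1/\gps}{\pimin\delta}\,\log\frac{1}{\pimin\gps\delta},
\end{equation}
for a universal constant $c$. Their argument is directed at the stronger, two-sided conclusion $\gps/6\le\gamp\le6\gps$. We prove this two-sided conclusion, for the same estimator, by a shorter route and with only the last logarithm in \eqref{eq:WK}.

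\subsection{Motivation and applications}

The pseudo-spectral gap determines the mixing time up to a factor of order $\log(1/\pimin)$, and it enters variance and concentration bounds for averages along the chain \citep{Paulin15}. An estimate of $\gps$ therefore allows such bounds to be evaluated from data; see \citet{KA25} for an application to PAC-Bayes bounds.

\subsection{Main contributions}

\begin{itemize}
\item[$\star$] Theorem~\ref{thm:plug}. The plug-in estimator, with no truncation or tuning, has relative error at most $\eps$ once $m$ is of order
\[
\frac{1}{\gps\pimin\eps^2}\log\frac{d}{\gps\delta}.
\]
\item[$\star$] Theorem~\ref{thm:amp}. The theorem of \citet{WK24}, for their own estimator, follows in a few lines.
\item[$\star$] Proposition~\ref{prop:lower}. A two-point argument shows that $\Omega(1/(\gps\pimin\eps^2))$ steps are necessary. Together with Theorem~\ref{thm:plug}, this answers \citet[Open problem~2.1]{WK24} up to a logarithmic factor.
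\end{itemize}

The simplification comes from one observation. The gap $\gps$ is the maximum over $k$ of $(1-s_k^2)/k$, where $s_k$ is the second singular value of $P^k$ on $\ell_2(\pi)$. Earlier proofs estimate $s_k$ by perturbation in the spectral norm. This gives an additive error, which is too coarse when $k\gps$ is small, so one has to pass to a power of $P$ whose gap is of constant order. However, $1-s_k$ is an eigenvalue of the quadratic form
\[
(h,f)\longmapsto \E_\pi\big(h(X_1)-f(X_{1+k})\big)^2,
\]
whose empirical version is a sum of squares. A matrix Chernoff bound controls such a sum in \emph{relative} terms. As a result, every term of the maximum is estimated within $\eps\gps$, and nothing has to be amplified.

\subsection{Outline}

The rest of this section reviews earlier work and fixes notation. Section~\ref{sec:minimax} proves the one property of $\gps$ that we need, states the key estimate (Lemma~\ref{lem:key}), and derives the theorems from it. Section~\ref{sec:proofs} proves the key estimate from two martingale bounds. Apart from textbook facts, the upper bounds rely on a single outside result, Lieb's concavity theorem in the form \eqref{eq:lieb}.

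\subsection{Related work}

\subsubsection{Reversible setting}

Estimation of the absolute spectral gap $\gamma_\star$ from one trajectory goes back to \citet{HKS15}, who bounded the relative error of the plug-in estimator with $\tilde{\bigO}(1/(\gamma_\star^3\pimin\eps^2))$ steps. \citet{LP16} and \citet{Hsu19} reached $\tilde{\bigO}(1/(\gamma_\star\pimin\eps^2))$ by running that estimator on a skipped chain, with the skip found by doubling. The known lower bounds include $\Omega(1/\pimin)$ and $\Omega(d\log d/\gamma_\star)$ \citep{Hsu19}.

\subsubsection{General, non-reversible setting}

\citet{WK19} introduced a truncated plug-in estimator of $\gps$ and gave the first bounds. The closest work to ours is \citet{WK24}, which contains the only earlier proof of \eqref{eq:WK} known to us. That proof has four stages:
\begin{enumerate}
\item four lemmas that lead to comparisons between $\gps(P^k)$ and $\gps(P)$;
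\item a spectral-norm bound for the empirical matrix, which uses blocking, $\beta$-mixing coefficients, Bernstein inequalities for matrices and for Markov chains, and a change of initial distribution;
\item a theorem on additive error;
\item a doubling argument.
\end{enumerate}
Of the first stage we keep only the geometric decay of $s_k$. Lemma~\ref{lem:key} replaces the other three. Table~\ref{tab} compares the rates. More recently, \citet{HL24} bounded the additive error of empirical transition matrices, and \citet{KKA26} studied the estimation of $\gps$ on continuous state spaces.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{l|c|c}
 & Constant factor & Relative error $\eps$\\\hline
\citet{WK24} & $\tilde{\bigO}\Big(\frac{1}{\gps\pimin}\Big)$, four logarithms & $\tilde{\bigO}\Big(\frac{1}{\gps^3\pimin\eps^2}\Big)$\\\hline
Theorems~\ref{thm:plug} and~\ref{thm:amp} & $\tilde{\bigO}\Big(\frac{1}{\gps\pimin}\Big)$, one logarithm & $\tilde{\bigO}\Big(\frac{1}{\gps\pimin\eps^2}\Big)$\\\hline
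Proposition~\ref{prop:lower} & $\Omega\Big(\frac{1}{\gps\pimin}\Big)$ & $\Omega\Big(\frac{1}{\gps\pimin\eps^2}\Big)$
\end{tabular}
\caption{Trajectory length for estimating $\gps$. The tilde hides logarithmic factors.}
\label{tab}
\end{table}

\subsubsection{Origin of the tools}

The tools we combine are all known. Up to normalization, the quadratic form above is the Dirichlet form of the reversible dilation of \citet{WK24}, who use the dilation for their confidence intervals and algorithm. Approximating a Laplacian in relative terms by sampled edges is the idea of spectral sparsification \citep{SS11}. Transferring eigenvalues between comparable forms is standard \citep{DSC93}. Martingale bounds for transition counts appear in \citet{Hsu19} and \citet{WK19}. Lemma~\ref{lem:chernoff} is a variant of the matrix Chernoff bound for adapted sequences of \citet{Tropp11}, proved by his method. Bounds like Lemma~\ref{lem:visits} usually come from a Bernstein inequality for Markov chains \citep{Paulin15,Hsu19}. We prove it directly, using the multiplicative martingale of \citet{DV75} and the Poisson equation, which \citet{GO02} also used for concentration.

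\subsection{Preliminaries}

\subsubsection{Notation}

The state space $\calX$ is known and has $d\ge2$ elements. Distributions are row vectors, and a transition matrix acts on functions by $Pf(x)=\sum_yP(x,y)f(y)$. For a matrix $M$, we write $\nrm{M}$ for its spectral norm and $\sigma_2(M)$ for its second largest singular value, counted with multiplicity. The symbol $\preceq$ denotes the semidefinite order. Logarithms are natural.

\subsubsection{The pseudo-spectral gap}

Let $P$ be ergodic, that is, irreducible and aperiodic. Let $\pi$ be its stationary distribution and $\pimin=\min_x\pi(x)\le1/d$. Put
\[
L=\diag(\pi)^{1/2}\,P\,\diag(\pi)^{-1/2},\qquad U=\sqrt{\pi}\trn\sqrt{\pi}.
\]
The matrix $U$ is an orthogonal projection of rank one, $LU=UL=U$, and $\nrm{L}\le 1$ by Jensen's inequality. Thus $L^k$ is the identity on the range of $U$ and a contraction on its orthogonal complement, so that
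\[
s_k:=\sigma_2(L^k)=\nrm{L^k-U}\le1\qquad(k\ge0).
\]
If $P^\star$ is the time reversal of $P$, then $(P^\star)^kP^k$ is similar to $(L^k)\trn L^k$ and has spectral gap $1-s_k^2$. The pseudo-spectral gap is therefore
\begin{equation}\label{eq:gap}
\gps=\max_{k\ge1}\frac{1-s_k^2}{k}.
\end{equation}
Ergodicity gives $s_k\to0$, and the $k$th term is at most $1/k$. Hence the maximum is attained and lies in $(0,1]$. From now on we abbreviate $\gamma=\gps$.

\section{Minimax estimation of \texorpdfstring{$\gps$}{the pseudo-spectral gap}}\label{sec:minimax}

\subsection{A property of \texorpdfstring{$\gps$}{the pseudo-spectral gap}}

The following decay estimate is essentially known; compare \citet{Paulin15} and \citet[Lemmas~2.1 and~2.3]{WK24}.

\begin{lemma}\label{lem:decay}
For every $k\ge0$, we have $s_k^2\le2^{-\floor{k\gamma}}$. Consequently, $\sum_{j\ge0}s_{jk}\le 7/(k\gamma)$ whenever $1\le k\le2/\gamma$.
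\end{lemma}

\begin{proof}
Since $(L^i-U)(L^j-U)=L^{i+j}-U$, we have $s_{i+j}\le s_is_j\le s_i$. Let $r$ attain the maximum in \eqref{eq:gap}, and let $q=\floor{1/(r\gamma)}\ge1$. Then $r\gamma>1/(q+1)$, so
\[
s_{qr}^2\le(1-r\gamma)^q\le(1+1/q)^{-q}\le 1/2.
\]
As $qr\le1/\gamma$, we have $k\ge\floor{k\gamma}qr$, and the first claim follows. For the second,
\[
\sum_{j\ge0}s_{jk}\le1+\int_0^\infty2^{(1-tk\gamma)/2}\,dt=1+\frac{2\sqrt2}{k\gamma\log2}\le\frac{2}{k\gamma}+\frac{5}{k\gamma}.\qedhere
\]
\end{proof}

\subsection{Estimation of \texorpdfstring{$\gps$}{the pseudo-spectral gap} to multiplicative error}

Given $k\ge1$, let $n=\floor{(m-1)/k}$ and $Y_t=X_{1+(t-1)k}$ for $1\le t\le n+1$. This skipped chain has transition matrix $P^k$. Its counts are
\[
N_x=\#\{t\le n: Y_t=x\},\qquad N_{xy}=\#\{t\le n: Y_t=x,\ Y_{t+1}=y\}.
\]
We suppress the dependence of $n$, $Y$ and $N$ on $k$. As in \citet{WK24}, let
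\[
\widehat{L}^{(k)}(x,y)=\frac{N_{xy}}{\sqrt{N_xN_y}},\qquad\text{and put}\qquad \widehat{s}_k=\sigma_2\big(\widehat{L}^{(k)}\big).
\]
If some $N_x$ vanishes, as it does for all $k\ge m$, we set $\widehat{s}_k=1$. The plug-in estimator is
\[
\gplug=\max_{k\ge1}\frac{1-\widehat{s}_k^{\,2}}{k}.
\]

The key estimate bounds the error at skip $k$ in proportion to $k\gamma$.

\begin{lemma}\label{lem:key}
Let $\eps\in(0,1)$, $a\ge1$ and $1\le k\le2/\gamma$. If $m\ge2^{15}a/(\gamma\pimin\eps^2)$, then for any initial distribution, with probability at least $1-8de^{-a}$,
\begin{equation}\label{eq:key}
\abs{\widehat{s}_k^{\,2}-s_k^2}\le\eps k\gamma.
\end{equation}
\end{lemma}

We prove it in Section~\ref{sec:key}.

\begin{theorem}[Arbitrary multiplicative error]\label{thm:plug}
Let $\eps,\delta\in(0,1)$. For any ergodic $P$ and any initial distribution, if
\begin{equation}\label{eq:m}
m\ge\frac{2^{15}}{\gps\pimin\eps^2}\log\frac{16d}{\gps\delta},
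\end{equation}
then $\abs{\gplug-\gps}\le\eps\gps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Take $a=\log(16d/(\gamma\delta))$. By a union bound, with probability at least $1-\delta$, \eqref{eq:key} holds for all $k\le2/\gamma$. For these $k$, the terms $(1-\widehat{s}_k^{\,2})/k$ and $(1-s_k^2)/k$ differ by at most $\eps\gamma$. For $k>2/\gamma$, both terms are at most $1/k<\gamma/2$. Hence every empirical term is at most $(1+\eps)\gamma$. Moreover, the maximum in \eqref{eq:gap} is attained at some $k\le 2/\gamma$, where the empirical term is at least $(1-\eps)\gamma$.
\end{proof}

We turn to the amplified estimator of \citet{WK24}. The $j$-skipped chain of the $k$-skipped chain is the $jk$-skipped chain, so in our notation their estimator is\footnote{They write $1-\widehat{s}_k^{\,2}$ as the spectral gap of $(\widehat{L}^{(k)})\trn\widehat{L}^{(k)}$, which in their proof means one minus its second largest eigenvalue. They leave it undefined when a state is unvisited. Our proofs hold with any nonnegative value of $\widehat{s}_k$ in that case.}
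\[
\gamp=\frac{\widehat{\gamma}^{(\widehat{K})}}{\widehat{K}},\qquad\text{where}\quad
\widehat{\gamma}^{(k)}=\max_{1\le j\le16}\frac{1-\widehat{s}_{jk}^{\,2}}{j},
\]
and $\widehat{K}$ is the first $k\in\{1,2,4,\dots\}$ with $\widehat{\gamma}^{(k)}>3/8$.

\begin{theorem}[Constant multiplicative error]\label{thm:amp}
There is a universal constant $c$ with the following property. For any $\delta\in(0,1)$, any ergodic $P$ and any initial distribution, if
\begin{equation}\label{eq:mamp}
m\ge\frac{c}{\gps\pimin}\log\frac{1}{\pimin\gps\delta},
\end{equation}
then with probability at least $1-\delta$,
\[
\frac{3}{16}\gps\le\gamp\le\frac{21}{20}\gps.
\]
In particular, $\gps/6\le\gamp\le6\gps$ and $\abs{\gamp-\gps}\le5\gps$.
\end{theorem}

\begin{proof}
Since $16d\le\pimin^{-5}$, a suitable $c$ makes \eqref{eq:m} hold with $\eps=1/20$. We work on the event from the previous proof. Let $k$ be the power of two in $[1/\gamma,2/\gamma)$. By \eqref{eq:key} and Lemma~\ref{lem:decay},
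\[
\widehat{\gamma}^{(k)}\ge1-\widehat{s}_k^{\,2}\ge\frac12-\frac1{10}>\frac38.
\]
Thus $\widehat{K}<2/\gamma$, and $\gamp>3/(8\widehat{K})>3\gamma/16$. On the other hand, $\gamp$ is one of the terms in the maximum defining $\gplug$, so $\gamp\le\gplug\le21\gamma/20$.
\end{proof}

\begin{remark}
Condition \eqref{eq:WK} implies \eqref{eq:mamp} up to the value of $c$, so Theorem~\ref{thm:amp} contains \citet[Theorem~2.2]{WK24}. Here, as usual, each logarithm in \eqref{eq:WK} is understood to be at least a positive constant; read literally, the middle one is negative for $\gps$ close to $1$. Since $\gps\le1$, Theorem~\ref{thm:plug} also gives the rate of their additive-error Theorem~2.1, and it improves the rate of their Theorem~2.3.
\end{remark}

\subsection{A matching lower bound}

This subsection is independent of the upper bounds. We include it so that the minimax rate is fully proved here.

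\begin{proposition}\label{prop:lower}
Let $p\in(0,1/d]$, $0<\gamma_0<\gamma_1\le3/4$ and $\delta\in(0,1/4)$. There are ergodic reversible chains $P_0,P_1$ on $\calX$, with $\pimin=p$ and pseudo-spectral gaps $\gamma_0,\gamma_1$, such that any test that distinguishes their stationary trajectories with both error probabilities at most $\delta$ requires
\[
m\ge\frac{\gamma_1}{8p(\gamma_1-\gamma_0)^2}\log\frac1{4\delta}.
\]
\end{proposition}

\begin{proof}
Suppose first that $d=2$. Define $\lambda_i\in(0,1/2]$ by $\lambda_i(2-\lambda_i)=\gamma_i$. Let $P_i$ draw a fresh state from $\pi=(p,1-p)$ with probability $\lambda_i$, and stay in place otherwise. Then $s_k=(1-\lambda_i)^k$, so the maximum in \eqref{eq:gap} is attained at $k=1$ and equals $\gamma_i$.

The Bernoulli divergence satisfies $\kl(u,u')\le2(u-u')^2/u'$ for $u'\le1/2$. Also $\lambda_1-\lambda_0\le\gamma_1-\gamma_0$ and $\lambda_1\ge\gamma_1/2$. By the chain rule, the Kullback--Leibler divergence between the two trajectories is
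\[
\Delta=(m-1)\Big[(1-p)\kl(\lambda_0p,\lambda_1p)+p\kl\big(\lambda_0(1-p),\lambda_1(1-p)\big)\Big]\le\frac{8mp(\gamma_1-\gamma_0)^2}{\gamma_1}.
\]
By the Bretagnolle--Huber inequality \citep[Lemma~2.6]{Tsybakov09}, the two error probabilities of any test sum to at least $e^{-\Delta}/2$. Hence $\Delta\ge\log(1/(4\delta))$.

For $d>2$, split the state of mass $1-p$ into $d-1$ copies, and choose one uniformly and independently at each visit. This preserves reversibility, $\pimin$ and $\Delta$, and adds only zero eigenvalues.
\end{proof}

An estimator accurate within a factor $6$ yields such a test for $\gamma_0=\gamma_1/37$. An estimator with relative error $\eps\le1/4$ yields one for $\gamma_0=(1-2\eps)\gamma_1$. These choices give the last row of Table~\ref{tab}.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary lemmas}

\subsubsection{Visit counts}

\begin{lemma}\label{lem:visits}
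Let $1\le k\le2/\gamma$, $\eta\in(0,1/8]$ and $a>0$, and suppose that
\begin{equation}\label{eq:n}
n\ge\frac{7a}{k\gamma\pimin\eta^2}.
\end{equation}
Then for any initial distribution, with probability at least $1-4de^{-a}$, we have $\abs{N_x/n-\pi(x)}\le4\eta\pi(x)$ for all $x\in\calX$.
\end{lemma}

\begin{proof}
Fix $x$, and write $Q=P^k$, $\psi=\mathbf{1}_{\{x\}}/\pi(x)$ and $H=7/(k\gamma\pimin)$. For all $j\ge0$ and $y\in\calX$,
\[
\abs{Q^j\psi(y)-1}=\frac{\abs{(L^{jk}-U)(y,x)}}{\sqrt{\pi(x)\pi(y)}}\le\frac{s_{jk}}{\pimin}.
\]
By Lemma~\ref{lem:decay}, the function $g=\sum_{j\ge0}(Q^j\psi-1)$ satisfies $\abs{g}\le H$. It also solves $g-Qg=\psi-1$.

For $\theta=\pm\eta$, let $v=1+\theta g/H$, so that $\abs{v-1}\le\eta$. By the Markov property, $\prod_{t=1}^nv(Y_{t+1})/Qv(Y_t)$ has mean $1$. Multiplying it by $v(Y_1)/v(Y_{n+1})\le2$ gives
\begin{equation}\label{eq:dv}
\E\prod_{t=1}^n\frac{v(Y_t)}{Qv(Y_t)}\le2.
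\end{equation}
Since $\log z\ge1-1/z$ and $\abs{1/v-1}\le\eta/(1-\eta)$, we have pointwise
\[
\log\frac{v}{Qv}\ge\frac{v-Qv}{v}=\frac{\theta(\psi-1)}{Hv}\ge\frac1H\left(\theta(\psi-1)-\frac{\eta^2}{1-\eta}(\psi+1)\right).
\]
Let $\rho=\frac1n\sum_{t\le n}\psi(Y_t)=N_x/(n\pi(x))$. Apply Markov's inequality to \eqref{eq:dv} for both signs of $\theta$. With probability at least $1-4e^{-a}$,
\[
\eta\abs{\rho-1}\le\frac{\eta^2}{1-\eta}(\rho+1)+\frac{aH}{n}\le\frac{\eta^2}{1-\eta}\big(2+\abs{\rho-1}\big)+\eta^2.
\]
This rearranges to $(1-2\eta)\abs{\rho-1}\le3\eta$, so $\abs{\rho-1}\le4\eta$. Finally, take a union bound over $x$.
\end{proof}

\subsubsection{A matrix Chernoff bound}

We use the following consequence of the concavity theorem of \citet{Lieb73}, stated in \citet[Corollary~3.3]{Tropp12}. For a fixed symmetric matrix $B$ and a bounded random symmetric matrix $Z$,
\begin{equation}\label{eq:lieb}
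\E\tr\exp(B+Z)\le\tr\exp\big(B+\log\E e^{Z}\big).
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let $Z_1,\dots,Z_n$ be symmetric $\ell\times\ell$ random matrices adapted to a filtration $(\calF_t)_{t\ge0}$, with $0\preceq Z_t\preceq RI$. Put $\bar{Z}_t=\E[Z_t\mid\calF_{t-1}]$, $S=\sum_tZ_t$ and $\bar{S}=\sum_t\bar{Z}_t$. For $\eta\in(0,1]$ and $a>0$, with probability at least $1-2\ell e^{-a}$,
\[
\pm(S-\bar{S})\preceq\eta\bar{S}+\frac{aR}{\eta}I.
\]
\end{lemma}

\begin{proof}
By scaling, assume $R=1$. Let $\theta=\pm\eta$ and $b=\theta+\theta^2$. For $z\in[0,1]$ we have $e^{\theta z}\le1+(e^\theta-1)z\le1+bz$. Hence
\[
\E[e^{\theta Z_t}\mid\calF_{t-1}]\preceq I+b\bar{Z}_t\preceq e^{b\bar{Z}_t}.
\]
The logarithm is operator monotone, so $\log\E[e^{\theta Z_t}\mid\calF_{t-1}]\preceq b\bar{Z}_t$. By \eqref{eq:lieb}, applied conditionally, and the monotonicity of $\tr\exp$, the process $W_t=\tr\exp\sum_{i\le t}(\theta Z_i-b\bar{Z}_i)$ is a supermartingale with $W_0=\ell$. Thus $W_n\le e^a$ with probability at least $1-\ell e^{-a}$, and in that case $\theta(S-\bar{S})-\eta^2\bar{S}\preceq aI$. Divide by $\eta$ and combine the two signs.
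\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Set $\eta=\eps/64$. The hypothesis on $m$ reads $m\ge8a/(\gamma\pimin\eta^2)$. Since $n\ge m/k-1$ and $k\gamma\pimin\le1$, condition \eqref{eq:n} holds.

\subsubsection{Singular values as Rayleigh quotients}

For a pair of functions $w=(h,f)\in\R^\calX\times\R^\calX$, define the quadratic forms
\begin{align*}
G(w)&=\sum_x\pi(x)\big(h(x)^2+f(x)^2\big), & F(w)&=G(w)-2\sum_{x,y}\pi(x)P^k(x,y)h(x)f(y),\\
\widehat{G}(w)&=\sum_x\frac{N_x}{n}\big(h(x)^2+f(x)^2\big), & \widehat{F}(w)&=\widehat{G}(w)-2\sum_{x,y}\frac{N_{xy}}{n}h(x)f(y).
\end{align*}
In the coordinates $(\sqrt{\pi}\,h,\sqrt{\pi}\,f)$, the form $G$ is the squared Euclidean norm and $F$ has matrix
\[
\begin{pmatrix}I&-L^k\\-(L^k)\trn&I\end{pmatrix}.
\]
The eigenvalues of this matrix are $1\pm\sigma$, where $\sigma$ runs over the singular values of $L^k$. The second smallest is therefore $1-s_k$. When all $N_x$ are positive, the same applies to $\widehat{F}$, $\widehat{G}$ and $\widehat{L}^{(k)}$. By the min-max theorem,
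\begin{equation}\label{eq:minmax}
1-s_k=\min_{\dim V=2}\ \max_{w\in V\setminus\{0\}}\frac{F(w)}{G(w)},\qquad
1-\widehat{s}_k=\min_{\dim V=2}\ \max_{w\in V\setminus\{0\}}\frac{\widehat{F}(w)}{\widehat{G}(w)}.
\end{equation}

\subsubsection{Comparison of the forms}

Consider the nonnegative quadratic forms
\[
Z_t(w)=\big(h(Y_t)-f(Y_{t+1})\big)^2,\qquad \phi_x(w)=\sum_yP^k(x,y)\big(h(x)-f(y)\big)^2.
\]
With $\calF_t$ generated by $Y_1,\dots,Y_{t+1}$, we have $\E[Z_t\mid\calF_{t-1}]=\phi_{Y_t}$. Let $S=\sum_{t\le n}Z_t$ and $\bar{S}=\sum_{t\le n}\phi_{Y_t}$. Expanding the squares, and using $\pi P^k=\pi$ in the first identity, we get
\begin{equation}\label{eq:identities}
F=\sum_x\pi(x)\phi_x,\qquad \bar{S}=\sum_xN_x\phi_x,\qquad n\widehat{F}(w)=S(w)+f(Y_1)^2-f(Y_{n+1})^2.
\end{equation}

Since $Z_t(w)\le2h(Y_t)^2+2f(Y_{t+1})^2\le2G(w)/\pimin$, Lemma~\ref{lem:chernoff} applies in the coordinates above, with $\ell=2d$ and $R=2/\pimin$. With probability at least $1-8de^{-a}$, its conclusion and that of Lemma~\ref{lem:visits} both hold. We work on this event. All $N_x$ are then positive, and because each $\phi_x$ is nonnegative, the following inequalities hold at every $w$:
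\[
|\widehat{G}-G|\le4\eta G,\qquad |\bar{S}/n-F|\le4\eta F,\qquad |S-\bar{S}|\le\eta\bar{S}+\frac{2a}{\eta\pimin}G.
\]
In addition, $|n\widehat{F}-S|\le G/\pimin$ by \eqref{eq:identities}. The triangle inequality and \eqref{eq:n} give
\[
|\widehat{F}-F|\le4\eta F+\eta(1+4\eta)F+\frac{3a}{\eta n\pimin}G\le6\eta F+\frac{\eta k\gamma}{2}G.
\]

\subsubsection{Conclusion}

As $\widehat{G}\ge G/2$, we obtain for every $w\ne0$
\[
\abs{\frac{\widehat{F}}{\widehat{G}}-\frac FG}\le\frac{|\widehat{F}-F|+(F/G)\,|\widehat{G}-G|}{\widehat{G}}\le20\eta\,\frac FG+\eta k\gamma.
\]
Thus $\widehat{F}/\widehat{G}$ lies between $(1-20\eta)F/G-\eta k\gamma$ and $(1+20\eta)F/G+\eta k\gamma$. Both bounds are increasing in $F/G$, since $20\eta<1$, so they pass through the min-max in \eqref{eq:minmax}. By \eqref{eq:gap} we have $1-s_k\le1-s_k^2\le k\gamma$, and therefore
\[
\abs{\widehat{s}_k-s_k}\le20\eta(1-s_k)+\eta k\gamma\le21\eta k\gamma\le\frac{\eps k\gamma}{3}.
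\]
The right-hand side is less than $1$, so $\widehat{s}_k+s_k\le3$, and \eqref{eq:key} follows. \qed

\end{document}
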